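\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\SH}{\operatorname{SH}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}

\title[Cuspidal curves and the splitting of surfaces]
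{Cuspidal curves and the motivic stable splitting of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of H.~Liu's theorem that the top cell splits off
the motivic suspension spectrum of a pointed smooth projective surface
with $c_1=0$ and $c_2=24[o]$, such as a complex K3 surface.  The
original proof rests on the motivic Adams conjecture.  We use instead
an isomorphism between the Thom spectra of $L^2\oplus L^3$ and
$L\oplus L^6$, for a line bundle $L$, which we obtain by normalizing
the cuspidal cubic.  The curves $x^q=y^p$ give Liu's bound on the
$J$-order of point classes in every dimension.  The argument is
integral over every perfect field.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The top cell of a closed manifold splits off stably when the stable
spherical fibration of its tangent bundle is trivial.  The same
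principle holds in the motivic stable homotopy category $\SH(k)$ of a
field $k$.  For a smooth projective variety $X$ of dimension $d$, the
spherical fibration is replaced by the value on
$[T_X]-[\OO_X^{\oplus d}]$ of the motivic $J$-homomorphism
\[
  J_X:K_0(X)\longrightarrow\pi_0\Pic(\SH(X)),
  \qquad V\longmapsto[\Th_X(V)].
\]
R\"ondigs applied this principle to curves with a theta
characteristic~\cite{Rondigs}, and Liu applied it to abelian
varieties~\cite{LiuAV} and to K3 surfaces~\cite{Liu}.  The purpose of
this paper is to give a simpler proof of the main theorem
of~\cite{Liu}, which is the characteristic-zero case of the following
statement.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective connected surface over a perfect field
$k$, and let $o\in X(k)$.  Assume that $c_1(T_X)=0$ and
$c_2(T_X)=24[o]$ in $\CH^*(X)$.  Then
\[
  \Th_X(T_X-\OO_X^{\oplus2})\simeq\one_X\quad\text{in }\SH(X),
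\]
and there is an object $F_X\in\SH(k)$ such that
\[
  X_+\simeq S^{0,0}\vee F_X\vee S^{4,2}.
\]
If $k$ embeds into $\C$, then the order of $J_X([\OO_x])$ is exactly
$24$ for each $x\in X(k)$.
\end{theorem}

The hypotheses amount to the identity
$[T_X]-[\OO_X^{\oplus2}]=-24[\OO_o]$ in $K_0(X)$, so the difficulty is
to prove that $24J_X([\OO_o])=0$.  Liu establishes such a bound in
every dimension, and our method does so as well.  Write $v_\ell$ for
the $\ell$-adic valuation, and for $d>0$ put
\[
  \alpha_d=2^{\varepsilon_2(d)}
  \prod_{\substack{\ell\text{ odd prime}\\ \ell-1\mid d}}
  \ell^{v_\ell(d)+1},
  \qquad
  \varepsilon_2(d)=
  \begin{cases}
    1,&d\text{ odd},\\
    v_2(d)+2,&d\text{ even}.
  \end{cases}
\]

\begin{theorem}\label{thm:top}
Let $S$ be a smooth quasi-projective scheme of pure dimension $d>0$
over a perfect field.  Then $\alpha_dJ_S$ vanishes on the subgroup
$F^dK_0(S)$ generated by coherent sheaves with finite support.
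\end{theorem}

In characteristic zero these are \cite[Theorems 1.1 and 1.2]{Liu}.  In
positive characteristic they are proved there after inverting the
characteristic, which turns out to be unnecessary.

Liu's proof combines Adams--Riemann--Roch with the motivic Adams
conjecture, a theorem of Ananyevskiy, Elmanto, R\"ondigs, and
Yakerson~\cite{AERY}.  That theorem is proved using motivic
Becker--Gottlieb transfers, a version of Brown's trick, \'etale
transfers, and a motivic mod $k$ Dold theorem.  The number $24$ also
occurs as the order of the second motivic Hopf map, which is related
to the $J$-homomorphism in \cite[Section 1]{AERY}.  This order is part
of the slice spectral sequence computation of R\"ondigs, Spitzweck,
and {\O}stv{\ae}r~\cite{RSO}; the stable stems completed at the
characteristic were recently determined by Bachmann and
Hopkins~\cite{BHop}.

We use none of these results.  Their place is taken by the relation
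\begin{equation}\label{eq:intro-cusp}
  \Th_S(L^p\oplus L^q)\simeq\Th_S(L\oplus L^{pq}),
\end{equation}
where $L$ is a line bundle, $L^n$ is its $n$th tensor power, and $p,q$
are coprime.  We derive it directly from the six operations.  The
total space of $L^p\oplus L^q$ contains a family of cuspidal curves
$x^q=y^p$.  This family is cut out by a section of $L^{pq}$, and it is
parametrized bijectively by $L$.  Since $\SH$ does not distinguish a
cusp from its normalization, the family behaves like a subbundle $L$
with quotient $L^{pq}$.

On $\PP^1\times\PP^1$ the class of a point is an alternating sum of
four line bundles, and replacing them by their $n$th powers multiplies
the class by $n^2$.  By~\eqref{eq:intro-cusp}, its image under $J$ is
killed by
\[
  1^2+6^2-2^2-3^2=24.
\]
Nisnevich excision then carries this bound to every smooth surface.

Both steps have topological ancestors.  For complex line bundles,
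relation~\eqref{eq:intro-cusp} comes from Petrie's circle-equivariant
map $(x,y)\mapsto(\bar x^ay^b,x^q+y^p)$, with $bq-ap=1$, which has
degree one; see~\cite{Petrie,MP}.  That map involves complex
conjugation, and our contribution is an algebraic substitute for it.
The use of a product of two-spheres to reduce to line bundles goes
back to Adams~\cite{AdamsI}.  Once the bound $24$ is known, we
conclude along the lines of~\cite{Liu}: the splitting follows by the
duality argument of~\cite{Rondigs,LiuAV}, and the exact order follows
by Betti realization.  We include proofs of these steps too.

The paper is organized as follows.  Section~\ref{sec:torsion}
establishes~\eqref{eq:intro-cusp}, bounds the order of point classes,
and proves Theorem~\ref{thm:top}.  Section~\ref{sec:surfaces} treats
surfaces and proves Theorem~\ref{thm:main}.

\section{Cuspidal curves and motivic
\texorpdfstring{$J$}{J}-torsion}\label{sec:torsion}

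In this section, we list the formal properties of $\SH$ that are
needed, prove the cusp relation, and apply it to point classes.  The
field $k$ is perfect, and all schemes are quasi-projective over $k$.
We regard $\SH(S)$ as a symmetric monoidal stable $\infty$-category
with unit $\one_S$; the symbols $\Hom$, $\End$, and $\Aut$ refer to
its homotopy category.  A vector bundle $E$ on $S$ is identified with
its total space, and $\Th_S(E)$ is the suspension spectrum of
$E/(E-S)$.  We write $Y_+$ for the suspension spectrum of a smooth
scheme $Y$ with an added base point.

The following facts belong to the six-functor
formalism~\cite{Ayoub,CD}; see also \cite[Section 6]{Hoyois}.

\begin{enumerate}
\item[(a)] \emph{Localization.}  The pullbacks to a closed subscheme
and to its open complement are jointly conservative.  Pullback along a
surjective closed immersion is an equivalence.
\item[(b)] \emph{Descent.}  The presheaf $\SH(-)$ of symmetric
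monoidal $\infty$-categories is a Nisnevich sheaf.
\item[(c)] \emph{Homotopy invariance and purity.}  For a vector bundle
$\rho:E\to S$, the functor $\rho^*$ is fully faithful and
$\rho^!A\simeq\rho^*(\Th_S(E)\wedge A)$.  In particular
$\one_E\simeq\rho^!\Th_S(-E)$, so that $z^!\one_E\simeq\Th_S(-E)$ for
the zero section $z$.
\item[(d)] \emph{Proper base change.}  If $\nu$ is proper, then
$\nu_*$ commutes with base change and is left adjoint to $\nu^!$.
\item[(e)] \emph{Exchange.}  Let $z:S\to W$ be a closed immersion, let
$f:V\to W$ be a morphism, and let $i$ and $g$ be the projections of
$V\times_WS$ to $V$ and $S$.  There is a transformation
$g^*z^!\to i^!f^*$.  It is compatible with restriction to open
subschemes of $V$, and it is invertible if $f$ is smooth.
\end{enumerate}

We also use that $J_S$ is induced by a map
$K(S)\to\Pic(\SH(S))$ of grouplike $E_\infty$-spaces which is natural
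in $S$ \cite[Section 16.2]{BH}.

\begin{lemma}\label{lem:constant}
Let $\rho:E\to S$ be a vector bundle of positive rank, and let
$A,B\in\SH(S)$.  If $\varphi:\rho^*A\to\rho^*B$ is invertible away
from the zero section, then $\varphi=\rho^*\varphi_0$ for an
isomorphism $\varphi_0:A\to B$.
\end{lemma}

\begin{proof}
By (c), $\varphi=\rho^*\varphi_0$ for some morphism $\varphi_0$.
Zariski locally on $S$ there is a nowhere vanishing section $\sigma$
of $E$, and $\varphi_0=\sigma^*\varphi$ is invertible there.  By (b),
$\varphi_0$ is invertible.
\end{proof}

\subsection{The cusp relation}

The proof below uses two familiar devices.  The exchange map serves as
a fundamental class of a singular hypersurface, as in~\cite{DJK}, and
the normalization is handled by an elementary case of topological
invariance; compare~\cite{EK}.

\begin{theorem}\label{thm:cusp}
Let $\rho:L\to S$ be a line bundle, and let $p,q\ge2$ be coprime.
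Then
\[
  \Th_S(L^p\oplus L^q)\simeq\Th_S(L\oplus L^{pq})
  \quad\text{in }\SH(S).
\]
\end{theorem}

\begin{proof}
Put $V=L^p\oplus L^q$ and $W=L^{pq}$, and consider the morphism of
$S$-schemes
\[
  f:V\longrightarrow W,\qquad f(x,y)=x^q-y^p.
\]
Let $z:S\to W$ be the zero section, let $i:C\hookrightarrow V$ be its
inverse image under $f$, and let $g:C\to S$ be the projection.  Define
\[
  \nu:L\longrightarrow C,\qquad \nu(t)=(t^p,t^q).
\]
This is a finite morphism with $g\nu=\rho$.  Let $V^\circ\subset V$ be
the open subscheme $xy\ne0$.  Then $C^\circ=C\cap V^\circ$ is the
complement in $C$ of the zero section $S\subset C$.

We first show that $\nu_*$ is an equivalence.  Over $C^\circ$ the
morphism $\nu$ is an isomorphism, with inverse $(x,y)\mapsto x^ay^b$
for any integers $a,b$ with $ap+bq=1$.  Over the zero section it is
the projection $\{t^p=t^q=0\}\to S$, whose section $t=0$ is a
surjective closed immersion.  Thus both base changes of $\nu$ induce
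equivalences on $\SH$.  By (d), the unit and counit of
$(\nu^*,\nu_*)$ are invertible over both pieces, and by (a) they are
invertible.  The left and right adjoints of the equivalence $\nu_*$
agree, so
\[
  \nu^*\simeq\nu^!.
\]

Now consider the exchange map
\[
  \theta:g^*z^!\one_W\longrightarrow i^!f^*\one_W=i^!\one_V.
\]
In a local trivialization of $L$, the partial derivatives of $f$ are
$qx^{q-1}$ and $-py^{p-1}$.  They have no common zero on $V^\circ$,
because $p$ and $q$ are coprime.  Hence $f$ is smooth on $V^\circ$,
and $\theta$ is invertible on $C^\circ$ by (e).

By (c), the source of $\theta$ is $g^*\Th_S(-W)$ and its target is
$g^!\Th_S(-V)$.  Applying $\nu^*\simeq\nu^!$ therefore gives a
morphism
\[
  \nu^*\theta:\rho^*\Th_S(-W)\longrightarrow
  \rho^!\Th_S(-V)\simeq\rho^*\Th_S(L-V)
\]
which is invertible away from the zero section of $L$.
Lemma~\ref{lem:constant} yields $\Th_S(-W)\simeq\Th_S(L-V)$, that is,
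$\Th_S(V)\simeq\Th_S(L\oplus W)$.
\end{proof}

\subsection{Point classes and the top filtration}

To compare point classes on different schemes, we keep track of
supports.  For a closed point $s$ of a smooth scheme $S$, put
\[
  P(S,s)=\pi_0\operatorname{fib}
  \bigl(\Pic(\SH(S))\longrightarrow\Pic(\SH(S-s))\bigr).
\]
This is the group of invertible objects of $\SH(S)$ equipped with a
trivialization away from $s$.  It lies in an exact sequence
\begin{equation}\label{eq:supports}
  \Aut(\one_S)\longrightarrow\Aut(\one_{S-s})\longrightarrow
  P(S,s)\longrightarrow\pi_0\Pic(\SH(S)).
\end{equation}
The perfect complex $\OO_s$ restricts to zero on $S-s$, so it defines
a point of the fibre of $K(S)\to K(S-s)$.  Its image under $J$ is a
lift
\[
  j(S,s)\in P(S,s)
\]
of $J_S([\OO_s])$.  On a product of projective lines, nothing is lost
by forgetting the support.

\begin{lemma}\label{lem:injective}
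Let $\kappa/k$ be a finite extension, let $Q=(\PP^1_\kappa)^d$ with
$d>0$, and let $0\in\A^d_\kappa\subset Q$ be the origin.  Then
$P(Q,0)\to\pi_0\Pic(\SH(Q))$ is injective.
\end{lemma}

\begin{proof}
By~\eqref{eq:supports}, it suffices to extend each automorphism
$\varphi$ of $\one_{Q-0}$ to an automorphism of $\one_Q$.  In
$\SH(\kappa)$, the map $\one\simeq(\PP^1-0)_+\to\PP^1_+$ has a
retraction, so $\PP^1_+\to\PP^1/(\PP^1-0)$ has a section.  The $d$th
smash power of the latter map is the second arrow in the cofibre
sequence
\[
  (Q-0)_+\longrightarrow Q_+\longrightarrow Q/(Q-0).
\]
Hence this sequence splits.  Since
$\End(\one_Y)=\Hom_{\SH(\kappa)}(Y_+,\one)$ for $Y$ smooth over
$\kappa$, we can extend $\varphi$ to an endomorphism of $\one_Q$.  The
extension is invertible on $Q-0$, and so also on $\A^d_\kappa$ by
Lemma~\ref{lem:constant}.  These two open subschemes cover $Q$.
\end{proof}

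\begin{theorem}\label{thm:point}
Let $S$ be smooth of pure dimension $d>0$ over $k$, and let $s\in S$
be a closed point.  For all coprime integers $p,q\ge2$,
\[
  (p^d-1)(q^d-1)\,J_S([\OO_s])=0.
\]
In particular, $24J_S([\OO_s])=0$ if $S$ is a surface.
\end{theorem}

\begin{proof}
Put $N=(p^d-1)(q^d-1)$, let $\kappa$ be the residue field of $s$, and
let $Q=(\PP^1_\kappa)^d$.  We first treat the origin of $Q$.  Let
$H_i$ be the pullback of $\OO(-1)$ from the $i$th factor, and put
$h_i=1-[H_i]$.  In $K_0(Q)$ we have $h_i^2=0$ and
$h_1\cdots h_d=[\OO_0]$.  Writing $H_I=\bigotimes_{i\in I}H_i$ for
$I\subset\{1,\dots,d\}$, we obtain, for every $n\ge1$,
\[
  \sum_I(-1)^{|I|}[H_I^n]
  =\prod_{i=1}^d\bigl(1-(1-h_i)^n\bigr)=n^d[\OO_0].
\]
By Theorem~\ref{thm:cusp}, $J_Q$ kills each of the classes
$[H_I]+[H_I^{pq}]-[H_I^p]-[H_I^q]$.  Their alternating sum is
$(1+p^dq^d-p^d-q^d)[\OO_0]=N[\OO_0]$.  Hence $NJ_Q([\OO_0])=0$, and
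Lemma~\ref{lem:injective} gives $Nj(Q,0)=0$.

We now transfer this equality to $S$.  As $k$ is perfect,
$S_\kappa\to S$ is \'etale, and $S_\kappa$ has a $\kappa$-rational
point $s'$ above $s$.  Local parameters at $s'$ define an \'etale map
from an open neighbourhood $S'$ of $s'$ to $\A^d_\kappa\subset Q$
which sends $s'$ to $0$.  After shrinking $S'$, the point $s'$ is the
only point above $s$ and the only point above $0$.  Thus
\[
  (S,s)\longleftarrow(S',s')\longrightarrow(Q,0)
\]
are Nisnevich neighbourhoods.  Since $\Pic$ preserves limits, (b)
shows that they induce isomorphisms
$P(S,s)\simeq P(S',s')\simeq P(Q,0)$.  Both $\OO_s$ and $\OO_0$ pull
back to $\OO_{s'}$, so these isomorphisms identify $j(S,s)$ with
$j(Q,0)$.  Therefore $Nj(S,s)=0$, and forgetting the support gives the
result.  For the last assertion take $(p,q)=(2,3)$.
\end{proof}

The surface case is all that Section~\ref{sec:surfaces} requires.  The
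general bound follows by varying $p$ and $q$.

\begin{proof}[Proof of Theorem~\ref{thm:top}]
A coherent sheaf with finite support is an iterated extension of
sheaves $\OO_s$.  It therefore suffices to show that the order $m$ of
$J_S([\OO_s])$, which is finite by Theorem~\ref{thm:point}, divides
$\alpha_d$.  Let $\ell$ be a prime with $\ell^e\mid m$, where $e\ge1$.
Apply Theorem~\ref{thm:point} with $p=\ell$.  Since
$\ell\nmid\ell^d-1$, we get $q^d\equiv1\pmod{\ell^e}$ for every
$q\ge2$ prime to $\ell$.  Thus $d$ annihilates $(\Z/\ell^e)^\times$.

If $\ell$ is odd, this group is cyclic of order $\ell^{e-1}(\ell-1)$,
so $\ell-1\mid d$ and $e\le v_\ell(d)+1$.  If $\ell=2$ and $e\ge2$,
then $-1$ has order $2$ and $5$ has order $2^{e-2}$, so $d$ is even
and $e\le v_2(d)+2$.  Finally, $\alpha_d$ is even.  In all cases
$\ell^e\mid\alpha_d$.
\end{proof}

\section{Extreme cells of surfaces and the exact order}
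\label{sec:surfaces}

In this section, we deduce Theorem~\ref{thm:main} from
Theorem~\ref{thm:point}, following the plan of
\cite[Section 2]{Liu}.  Throughout, $a:X\to\Spec(k)$ is a smooth
projective connected surface.  We recall three standard results.

\begin{enumerate}
\item[(f)] \emph{Chern classes.}  A class in $K_0(X)$ whose rank and
Chern classes $c_1,c_2\in\CH^*(X)$ vanish is zero.  For a closed point
$x$, one has $c_1(\OO_x)=0$ and $c_2(\OO_x)=-[x]$
\cite[Examples 15.3.1 and 15.3.6]{Fulton}.
\item[(g)] \emph{Atiyah duality.}  The dual of $X_+$ in $\SH(k)$ is
$\mathcal D(X_+)\simeq a_\sharp\Th_X(-T_X)$, where $a_\sharp$ is left
adjoint to $a^*$ \cite{Ayoub,Hoyois}.
\item[(h)] \emph{Connectivity.}  One has
$\Hom_{\SH(k)}(S^{0,0},S^{m,n})=0$ for $m>n$ \cite{Morel}; see also
\cite[Theorem 3.1]{Rondigs}.
\end{enumerate}

\subsection{The splitting and complex K3 surfaces}

\begin{theorem}\label{thm:splitting}
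Let $o\in X(k)$, and assume that $c_1(T_X)=0$ and $c_2(T_X)=24[o]$.
Then $\Th_X(T_X-\OO_X^{\oplus2})\simeq\one_X$, and
$X_+\simeq S^{0,0}\vee F_X\vee S^{4,2}$ for some $F_X\in\SH(k)$.
\end{theorem}

\begin{proof}
By (f) and the Whitney formula,
$[T_X]-[\OO_X^{\oplus2}]+24[\OO_o]=0$ in $K_0(X)$.
Theorem~\ref{thm:point} gives $J_X([T_X]-[\OO_X^{\oplus2}])=0$, which
is the first assertion.  By (g) and the projection formula, it follows
that $S^{4,2}\wedge\mathcal D(X_+)\simeq X_+$.

The point $o$ and the morphism $a$ induce $i_0:S^{0,0}\to X_+$ and
$r_0:X_+\to S^{0,0}$ with $r_0i_0=\id$.  Applying
$S^{4,2}\wedge\mathcal D(-)$ to them, we obtain $i_4:S^{4,2}\to X_+$
and $r_4:X_+\to S^{4,2}$ with $r_4i_4=\id$.  Moreover $r_4i_0=0$ by
(h).  The composite
\[
  S^{0,0}\vee S^{4,2}\xrightarrow{(i_0,i_4)}X_+
  \xrightarrow{(r_0,r_4)}S^{0,0}\vee S^{4,2}
\]
is thus a triangular matrix with identities on the diagonal, and is
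invertible.  Hence $(i_0,i_4)$ has a retraction, and we take $F_X$ to
be its cofibre.
\end{proof}

\begin{corollary}
The conclusions of Theorem~\ref{thm:splitting} hold for every complex
projective K3 surface.
\end{corollary}

\begin{proof}
The canonical bundle is trivial, and $c_2(T_X)=24[o]$ for a point $o$
on a rational curve by \cite[Theorem 1]{BV}.
\end{proof}

\subsection{Betti realization and the lower bound}

Complex Betti realization is a colimit-preserving symmetric monoidal
functor from $\SH(\C)$ to spectra, which takes $Y_+$ to
$\Sigma^\infty Y(\C)_+$ and $S^{m,n}$ to $S^m$; see~\cite{Levine}.
Let $BG$ be the infinite loop space classifying stable spherical
fibrations, and write $J^{\mathrm{top}}$ for the topological complex
$J$-homomorphism.  We use the classical fact that, for a generator
$\beta$ of $\widetilde K^0(S^4)$, the element
\[
  J^{\mathrm{top}}(\beta)\in\pi_4BG=\pi_3^S
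\]
has order $24$.  Indeed, $\pi_3U\to\pi_3SO$ is an isomorphism, and the
image of $\pi_3SO$ in $\pi_3^S$ is cyclic of order $24$
\cite[Theorem 1.5]{AdamsIV}.

\begin{proposition}\label{prop:sharp}
Assume that $k$ embeds into $\C$ and that $S^{4,2}$ is a retract of
$X_+$.  If $x\in X(k)$ and $nJ_X([\OO_x])=0$, then $24\mid n$.
\end{proposition}

\begin{proof}
Since $X$ has a rational point, it is geometrically connected.  The
other hypotheses are preserved by base change, so we may assume that
$k=\C$.  Put $M=X(\C)$, and let $c:M\to S^4$ collapse the complement
of a coordinate ball around $x$.  Near $x$, the sheaf $\OO_x$ is
resolved by the Koszul complex of the coordinates, which represents
the Bott class of $\C^2$.  Hence the class of $\OO_x$ in $K^0(M)$ is
$c^*\beta$ for a generator $\beta$.

We claim that $c^*(nJ^{\mathrm{top}}(\beta))=0$ in $[M,BG]$.  By
Jouanolou's trick there is an affine-space bundle $Y\to X$ with $Y$
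affine.  The pullback of $n[\OO_x]$ to $Y$ has the form
$[E]-[\OO_Y^{\oplus r}]$ for a vector bundle $E$ of rank $r$.  By
hypothesis, $\Th_Y(E)$ is isomorphic to the pullback of $S^{2r,r}$.
The adjoint map $E/(E-Y)\to S^{2r,r}$ in $\SH(\C)$ restricts to an
isomorphism on the fibre over each point of $Y(\C)$.  Its realization
is a stable map from the Thom space of $E(\C)$ to $S^{2r}$ which has
degree $\pm1$ on every fibre.  Such a map trivializes the stable
spherical fibration of $E(\C)$.  As $Y(\C)\to M$ is a homotopy
equivalence, the claim follows.

Realizing the given retract, we obtain a map
$\sigma:S^4\to\Sigma^\infty M_+$ which is split injective on $H_4$.
Since $H_4(M,\Z)\simeq\Z$, the stable map $c\sigma$ has degree $\pm1$.
Hence $c^*$ is injective in every generalized cohomology theory, and
in particular $c^*:\pi_4BG\to[M,BG]$ is injective.  Therefore
$nJ^{\mathrm{top}}(\beta)=0$, and $24\mid n$.
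\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Thom isomorphism and the splitting are
Theorem~\ref{thm:splitting}.  For $x\in X(k)$, the order of
$J_X([\OO_x])$ divides $24$ by Theorem~\ref{thm:point}.  If $k$ embeds
into $\C$, it is a multiple of $24$ by Proposition~\ref{prop:sharp}.
\end{proof}

\end{document}
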